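# Optimal bounds for exceptional vantage points, and the Elekes–Rónyai theorem below dimension 3/4

Claude

*Autonomous unpublished manuscript*

## Abstract

We treat three problems of Raz and Zahl: (1) exceptional vantage points for pinned distances, (2) projections along a curved 3-web, and (3) dimension expansion for analytic functions.

For a planar Borel set $A$ of dimension $\alpha\ge 22/15$, we show that the pins $p$ with $\dim\Delta_p(A)<(\alpha+1)/3$ form a flat set, and that this threshold is optimal. For smaller $\alpha$ we obtain a threshold of at least $6\alpha/11$. The exponent $(\alpha+1)/3$ is also optimal for three projections when $\alpha\ge3/2$.

If $P$ is analytic and not a special form, we prove that $P(A\times B)$ has positive measure when $\dim A,\dim B>11/15$. The previous threshold was $3/4$. We also show that $\dim P(A\times A)\ge\min(2\dim A,1)$ is false in general.

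## 1. Introduction

Raz and Zahl [RZ] proved that curvature forces a gain over the trivial dimension bound in each of the three problems above. Their gains are not explicit. This paper is about their size.

### 1.1. Exceptional vantage points

Write $\Delta_p(A)=\{|p-q|:q\in A\}$, and let $\dim$ be Hausdorff dimension. Shmerkin [Sh] proved that the pins with $\dim\Delta_p(A)\le(\dim A)/2$ have dimension zero. For any larger threshold there are examples with a positive-dimensional set of exceptional pins on a line.

**Definition 1.1.** A Borel probability measure $\mu$ on $\mathbb R^2$ is *curved* if, for some $\beta>0$, the triples spanning a triangle of area less than $r$ have $\mu^3$-measure $O(r^\beta)$. A set is *curved* if it carries such a measure, and *flat* otherwise.

**Theorem 1.2 (Raz–Zahl).** For $0<\alpha<2$ there is $c(\alpha)>0$ such that $\{p:\dim\Delta_p(A)\le\alpha/2+c(\alpha)\}$ is flat for every Borel set $A\subset\mathbb R^2$ of dimension $\alpha$.

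Curved sets of pins can have arbitrarily small dimension, so this regime differs from that of Falconer's conjecture, recently settled in [OAI]. Define
$$
\Gamma(\alpha)=\begin{cases}6\alpha/11,&0<\alpha<5/4,\\ (32\alpha-5)/51,&5/4\le\alpha\le22/15,\\ (\alpha+1)/3,&22/15\le\alpha\le2.\end{cases}
$$

**Theorem 1.3.** Let $A\subset\mathbb R^2$ be a Borel set of dimension $\alpha>0$, and let $\mu$ be curved. Then $\dim\Delta_p(A)\ge\Gamma(\alpha)$ for $\mu$-almost every $p$. In particular, $\{p:\dim\Delta_p(A)<\Gamma(\alpha)\}$ is flat.

**Theorem 1.4.** Let $1\le\alpha<2$ and $\gamma>(\alpha+1)/3$. There is a Borel set $A\subset\mathbb R^2$ of dimension $\alpha$ for which $\{p:\dim\Delta_p(A)\le\gamma\}$ is curved.

Thus for $\alpha\ge22/15$ the supremum of the admissible constants in Theorem 1.2 is exactly $(2-\alpha)/6$. We do not determine it for smaller $\alpha$.

### 1.2. Single-scale estimates for curved webs

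A *curved web* is a triple of smooth functions $\phi_1,\phi_2,\phi_3$ on a planar open set, with pairwise independent gradients and non-vanishing Blaschke curvature. In the local coordinates $x=\phi_1$, $y=\phi_2$, with $\phi_3=P(x,y)$, the last condition reads
$$\partial_x\partial_y\log|P_x/P_y|\ne0 .$$
It does not depend on the ordering or parametrization of the three functions.

Let $\mathcal E_\delta$ denote the $\delta$-covering number. A bounded set $X$ is a $(\delta,s,C)$-*set* if $\mathcal E_\delta(X\cap B)\le Cr^s\mathcal E_\delta(X)$ for all balls $B$ of radius $r\in[\delta,1]$. A union of dyadic $\delta$-intervals is a *Katz–Tao $(\delta,\gamma)$-set* if each dyadic interval $J$ with $\delta\le|J|\le1$ contains at most $(|J|/\delta)^\gamma$ of them.

In the next two theorems, $K$ is a compact subset of the domain of a curved web, $\varepsilon>0$ is arbitrary, and $\delta$ is sufficiently small.

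**Theorem 1.5.** If $C_1,C_2,C_3$ are Katz–Tao $(\delta,\gamma)$-sets, then
$$\mathcal E_\delta\Big(K\cap\bigcap_i\phi_i^{-1}(C_i)\Big)\le\delta^{-\Theta-\varepsilon}.$$
One may take $\Theta=11\gamma/6$ if $\gamma\le3/4$, and $\Theta=\max\{3\gamma-1,(51\gamma+5)/32\}$ if $2/3\le\gamma\le1$.

For $\gamma\ge37/45$ the exponent is $3\gamma-1$, which is what three independent random sets give. The exponent $11/6$ matches the discrete Elekes–Szabó bound of [RSZ]. Solymosi and Zahl [SZ] lowered the discrete exponent to $12/7$.

**Theorem 1.6.** Let $0<\alpha<2$. There is $\eta>0$ such that the following holds for every non-empty $(\delta,\alpha,\delta^{-\eta})$-set $X\subset K$.

1. If $\alpha\ge3/2$, then $\prod_i\mathcal E_\delta(\phi_i(X))\ge\delta^{-(\alpha+1)+\varepsilon}$.
2. If $\alpha<3/2$, then $\max_i\mathcal E_\delta(\phi_i(X))\ge\delta^{-\alpha/2-\alpha/54+\varepsilon}$.

The exponent $(\alpha+1)/3$ that (1) gives for the largest projection is optimal for every web.

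### 1.3. The Elekes–Rónyai theorem for Hausdorff dimension

Let $P$ be analytic on a connected open neighborhood of $[0,1]^2$. Assume it is not a special form in the sense of [RZ], that is, not locally $h(a(x)+b(y))$. Let $A,B\subset[0,1]$ be Borel sets of dimension at least $\alpha\in(0,1)$.

Raz and Zahl proved that $\dim P(A\times B)\ge\alpha+c(\alpha)$. Pham [Ph] obtained positive measure for $\alpha>5/6$. Demeter and O'Regan [DO] reached dimension $4\alpha/3$ for $P=x(x+y)$ and $\alpha\le2/3$. The best previous result is that of Li, Pham, Pham and Shen [LPPS]. They obtain $4\alpha/3$ for $\alpha\le2/3$, the bound $\max\{2\alpha-\alpha^2,2\alpha-1/2\}$ for $2/3\le\alpha\le3/4$, and positive measure for $\alpha>3/4$.

**Theorem 1.7.** With $P,A,B$ as above,
$$\dim P(A\times B)\ge\min\Big\{1,\ \max\Big\{\frac{4\alpha}3,\frac{30\alpha-5}{17}\Big\}\Big\}.$$
If $\dim A,\dim B>2/3$ and $\dim A+\dim B>22/15$, then $P(A\times B)$ has positive Lebesgue measure.

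This improves the dimension bound of [LPPS] throughout $2/3<\alpha<3/4$, and it lowers the threshold for positive measure to $11/15$. The natural guess for the truth is $\min\{2\alpha,1\}$. Adapting Pohoata's counterexample to the discrete conjecture [Po], we disprove it.

**Theorem 1.8.** Let $P(x,y)=x+y+(x-y)^2$. There is $c>0$ such that for every $0<\alpha<1$ some compact $A\subset[0,1]$ has $\dim A=\alpha$ and $\dim P(A\times A)\le(2-c)\alpha$.

The threshold for positive measure, taken over all $P$, therefore lies in $(1/2,11/15]$. We have no reason to believe that $11/15$ is optimal.

### 1.4. Proof ideas

The combinatorial input is the Furstenberg set theorem of Ren and Wang [RW] (see also [OS]), in the curvilinear form of Orponen, Pyörälä and Yi [OPY]. We deduce a weighted incidence bound from it. One step is a multi-scale version of the two-ends inequality of Wang and Wu [WW], which was extended to curves in [OWY]. We organize it with a three-parameter branching function, as in [CPZ].

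Applied to the curves $P(x,y)=P(x',y')$, as in [RZ, DO, LPPS], the incidence bound gives the exponents $4/3$ and $11/6$.

The remaining bounds come from a trilinear smoothing inequality, of the type studied by Christ [Ch]. The $L^2$ theory of Radon transforms, which underlies [Ph, LPPS], leads to the thresholds $3/4$ and $3/2$. To pass them, we apply the incidence bound to the positions and frequencies of wave packets. We then use Cauchy–Schwarz only among nearby packets, at a scale adapted to the data. This is a phase-space version of the proximity method of [SZ]. Combining wave packets with incidence geometry is an idea familiar from [GIOW, WW].

### 1.5. Structure of the paper

Section 2 proves the incidence bound and Section 3 the smoothing inequality. Section 4 proves Theorems 1.5 and 1.6, Section 5 proves Theorems 1.3 and 1.4, and Section 6 proves Theorems 1.7 and 1.8.

### 1.6. Notation

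We prove single-scale estimates along an arbitrary sequence of examples with $\delta\to0$, passing to subsequences freely. This implies the formulations above. We write $a\lessapprox b$ for $a\le\delta^{-o(1)}b$, and $a\approx b$ if both $a\lessapprox b$ and $b\lessapprox a$. In Section 3, $1/R$ plays the role of $\delta$. When we apply an estimate at an auxiliary scale $\delta^t$, the case $t\to0$ is always trivial.

A measure $\nu$ on $\mathbb R$ is *$\gamma$-Frostman* if $|\nu|(J)\lessapprox|J|^\gamma$ for all intervals with $|J|\le1$.

Section 5 requires webs that vary with $\delta$. We call a web *regular* at a point if the $\phi_i$ stay in a fixed bounded subset of $C^\infty$, and the wedges $|\nabla\phi_i\wedge\nabla\phi_j|$ and the absolute value of the curvature are $\gtrapprox1$ there. It is then regular on a ball of radius $\delta^{o(1)}$. On that ball each derivative of $P$ is $\lessapprox1$, and
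$$|P_x|,\ |P_y|,\ |\partial_x\partial_y\log|P_x/P_y||\gtrapprox1 .$$
We may shrink the ball by any factor $\delta^{o(1)}$, since this costs $\lessapprox1$ pieces.

## 2. The Furstenberg theorem for curves and its consequences

A family $\mathcal F\subset C^2([-2,2])$ is *$\mathfrak T$-transversal* if $\|f-g\|_{C^2}\le\mathfrak T\inf(|f-g|+|f'-g'|)$ for all $f,g\in\mathcal F$. Put
$$G(s,t)=\min\{t,(s+t)/2,1\}.$$

**Theorem 2.1 ([OPY, Theorem 1.11]).** Given $s\in(0,1]$, $t\in[0,2]$ and $\mathfrak T,\eta>0$, there is $\varepsilon>0$ such that the following holds for all small dyadic $\delta$. Let $\mathcal F$ be a non-empty $\mathfrak T$-transversal $(\delta,t,\delta^{-\varepsilon})$-set in the unit ball of $C^2$. For each $f\in\mathcal F$, let $\mathcal P(f)$ be a $(\delta,s,\delta^{-\varepsilon})$-set of at least $N\ge1$ dyadic $\delta$-squares in $[-1,1]^2$ that meet the graph of $f$. Then $\#\bigcup_f\mathcal P(f)\ge\delta^{\eta-G(s,t)}N$.

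### 2.1. A weighted incidence estimate

Write $X=(x,u)$ and $Y=(y,v)$.

**Definition 2.2.** A smooth function $\Phi(X,Y)$ is *nondegenerate* on a set $Z$ of diameter $\lessapprox1$ if the following hold on a neighborhood of $Z$ of width $\gtrapprox1$. Each derivative of $\Phi$ is $\lessapprox1$, we have $|\Phi_u|,|\Phi_v|\gtrapprox1$, and
$$\mathcal J(\Phi)=\det\begin{pmatrix}\Phi&\Phi_Y\\ \Phi_X&\Phi_{XY}\end{pmatrix}$$
satisfies $|\mathcal J(\Phi)|\gtrapprox1$ wherever $\Phi=0$.

A planar measure $w$, with support of diameter $\lessapprox1$, is *$(\alpha,\beta)$-spread at scale $\delta$* if there is a measure $\mu$ on $\mathbb R$ such that
$$\mu(J)\lessapprox|J|^\alpha,\qquad w(J\times W)\lessapprox\mu(J)|W|^\beta$$
for all dyadic intervals $J,W$ with lengths in $[\delta,1]$.

**Proposition 2.3.** Let $\Phi$ be nondegenerate on $Z$. For $i=1,2$, let $w_i$ be $(\alpha_i,t-\alpha_i)$-spread at scale $\delta$. Put
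$$\mathcal I=(w_1\times w_2)\{(X,Y)\in Z:|\Phi(X,Y)|\lessapprox\delta\}.$$

(a) If $\alpha_1=\alpha_2=t/2\le3/4$, then $\mathcal I\lessapprox\delta^{2t/3}$.

(b) If $t=1$ and $\alpha_1,\alpha_2\in[2/3,1]$, then $\mathcal I\lessapprox\delta^{1-(\alpha_1+\alpha_2)/4}$.

We use two standard devices.

*Uniformization.* Suppose a finite set $E$ of size $\delta^{-O(1)}$ has $N$ partitions, where $N\to\infty$ sufficiently slowly. Then there is a subset of size $\gtrapprox\#E$ in which all non-empty cells of any one partition have the same size up to $\approx$. To see this, pigeonhole a fraction $\theta\gtrapprox1$ of the elements whose original cell sizes are dyadically constant, say $n_1,\dots,n_N$. Then repeatedly delete any cell of the $l$-th partition with fewer than $\theta n_l/2N$ remaining elements. At most $\theta\#E/2$ elements are deleted.

*Rounded slopes.* Let $\psi$ be nondecreasing and Lipschitz on an interval, and fix $\varepsilon>0$. The *rounded slope* of $\psi$ is the derivative of its greatest convex minorant, rounded down to a multiple of $\varepsilon$. It is a nondecreasing step function, and $\psi$ equals the minorant at the ends of each step. So on a step $[j,j+L]$ with value $s$,
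$$\psi(j+\tau)-\psi(j)\ge s\tau\quad(0\le\tau\le L),\qquad \psi(j+L)-\psi(j)\le(s+\varepsilon)L.$$

*Proof of Proposition 2.3.* We may assume $\mathcal I\approx\delta^\kappa$ with $\kappa<\infty$.

**Curves.** Localize to a ball of radius $\delta^{o(1)}$ on which $\Phi=0$ is a graph $u=f_Y(x)$. The determinant condition says that $Y\mapsto(f_Y(x),f_Y'(x))$ has Jacobian $\gtrapprox1$. Using also $|\Phi_v|\gtrapprox1$, any two of these curves satisfy, at every $x$,
$$|Y_f-Y_g|\approx|f-g|+|f'-g'|\approx|y_f-y_g|+|f-g|.\tag{2.1}$$
Also $|f''-g''|\lessapprox|Y_f-Y_g|$. After shrinking the ball again and dilating $x$ by $\delta^{-o(1)}$, we may assume that the points have $x\in[0,1]$, that the curves are defined on $[-3,3]$, and that
$$|f''-g''|\le|f-g|+|f'-g'|.\tag{2.2}$$
This inequality survives rescaling a subinterval to unit length and multiplying by a constant. By Gronwall's lemma it implies transversality with an absolute constant.

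Let $E$ be the set of pairs $(p,\ell)$ of dyadic $\delta$-squares contributing to $\mathcal I$. We call $p$ a point, and identify $\ell$ with the curve given by its center. By pigeonholing, assume that $w_1(p)$ is essentially constant on $E$ and that $w_2(\ell)\approx\delta^\omega$.

**Cells.** A *type* is a triple $\sigma=(i,j,k)\in[0,1]^3$ with $k\le i+j$. The *cell of type $\sigma$* of $(p,\ell)\in E$ records three dyadic intervals:

- the interval $I$ of length $\delta^i$ containing $x_p$;
- the interval of length $\delta^j$ containing $y_\ell$;
- the interval of length $\delta^k$ containing $f_\ell(x_I)$, where $x_I$ is the left endpoint of $I$.

By (2.1), if $|y_f-y_g|\le\delta^j$ and $|f-g|\le\delta^k$ at one point of $I$, then $|f-g|\lessapprox\delta^k$ on all of $I$. Hence, up to $\lessapprox1$ choices, a cell determines the cell of any smaller type, and the cells of types $\sigma,\sigma'$ determine that of type $\sigma\vee\sigma'$. Raising one coordinate by $\tau$ splits a cell into $\lessapprox\delta^{-\tau}$ cells.

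Uniformize $E$ for all types in a grid whose mesh tends to zero slowly. Do this at the same time for the *dual* cells, defined with $X$ and $Y$ interchanged. We round all types to the grid without comment.

Along a subsequence, the number of cells of type $\sigma$ is $\approx\delta^{-h(\sigma)}$, where $h$ is nondecreasing and 1-Lipschitz in each variable. For $\sigma'\ge\sigma$, each cell of type $\sigma$ meets $\approx\delta^{h(\sigma)-h(\sigma')}$ cells of type $\sigma'$. By uniformity, $h(\sigma)$ is also the normalized entropy of the cell of a random element of $E$. Therefore
$$h(\sigma\vee\sigma')+h(\sigma\wedge\sigma')\le h(\sigma)+h(\sigma')\tag{2.3}$$
whenever $\sigma\wedge\sigma'$ is a type. Define
$$d(i)=h(i,1,1)-h(0,1,1),\qquad m(i,j,k)=\omega-h(i,1,1)+h(i,j,k),$$
and $M(i,j)=m(i,j,i+j)$. The curves occurring in a cell of type $\sigma$ have total $w_2$-mass $\approx\delta^{m(\sigma)}$. By (2.3), for $i'\ge i$,
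$$h(i',j,k)-h(i,j,k)\ge d(i')-d(i).\tag{2.4}$$
Equivalently, $m$ is nondecreasing in $i$.

A cell confines $v$ to an interval of length $\lessapprox\delta^k$ above each $\delta$-interval of $y$. Since $w_2$ is spread, this gives
$$M(i,j)\ge tj+(t-\alpha_2)i.\tag{2.5}$$

**Claim 1.** Let $k=i+j+L\le1$, $s\in(0,1]$ and $t'\in[0,2]$. Suppose that $d(i+\tau)-d(i)\ge s\tau$ and $M(i,j+\tau)-M(i,j)\ge t'\tau$ for $0\le\tau\le L$. Then
$$h(i+L,j+L,k)-h(i+L,j,k)\le M(i,j+L)-M(i,j)-L\,G(s,t').$$

Fix a cell of type $(i,j,i+j)$ and a curve $f_0$ in it. Replace each of its curves $f$ by $\delta^{-i-j+o(1)}(f-f_0)(x_I+\delta^i\,\cdot)$, choosing the factor so that the $C^2$ norms are at most $1/2$. By (2.2) the new family is transversal. By (2.1), its balls of radius $\delta^\tau$ correspond to cells of type $(i,j+\tau,i+j+\tau)$, up to $\lessapprox1$ choices.

Choose one curve from each subcell of type $(i,j+L,k)$. These curves form a $(\delta^L,t',\delta^{-o(1)})$-set. To each chosen curve, attach a $\delta^L$-square on its graph above every $x$-interval of length $\delta^{i+L}$ that occurs in its subcell. Each curve receives $\approx\delta^{h(i,j+L,k)-h(i+L,j+L,k)}$ squares, and by (2.4) they form a $(\delta^L,s,\delta^{-o(1)})$-set.

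A cell of type $(i+L,j,k)$ accounts for $\lessapprox1$ squares. Theorem 2.1 therefore gives
$$h(i+L,j,k)-h(i,j,i+j)\ge L\,G(s,t')+h(i+L,j+L,k)-h(i,j+L,k),$$
which is Claim 1.

**Claim 2.** Let $s>0$. Suppose that $d(i+\tau)-d(i)\ge s\tau$ for $0\le\tau\le L$, and that $M(i,j)\ge tj+\Psi$ for all $j\le1-i$. Then for all $j\le1-i-L$,
$$M(i+L,j)\ge tj+\Psi+L\,G(s,t).$$

Put $\psi=M(i,\cdot)$ on $[j,j+L]$. Let its rounded slope be $t_n$ on the step $[j_n,j_{n+1}]$, of length $L_n$. Put $k=i+j+L$. By (2.3) and Claim 1,
$$
\begin{aligned}
h(i+L,j_{n+1},k)-h(i+L,j_n,k)&\le h(i+L_n,j_{n+1},i+j_{n+1})-h(i+L_n,j_n,i+j_{n+1})\\
&\le\psi(j_{n+1})-\psi(j_n)-L_nG(s,t_n).
\end{aligned}
$$
Sum over $n$, and use $m(i+L,j+L,k)\ge m(i,j+L,k)=\psi(j+L)$. This gives
$$M(i+L,j)\ge\psi(j)+\sum_nL_nG(s,t_n).$$

Now $G(s,t_n)\ge G(s,t)-(t-t_n)_+$. The steps with $t_n<t$ form an initial interval $[j,j^*]$, so
$$\sum_nL_n(t-t_n)_+\le t(j^*-j)-\psi(j^*)+\psi(j)+\varepsilon\le\psi(j)-tj-\Psi+\varepsilon .$$
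Letting $\varepsilon\to0$ proves Claim 2.

**Two families of inequalities.** Let $e$ be the analogue of $d$ for the dual cells. Fix $\varepsilon>0$. Let $a(i)$ be the rounded slope of $d$ at $i$, and let $b(i)$ be the rounded slope of $e$ at $1-i$. So $a$ is nondecreasing, $b$ is nonincreasing, and both take values in $[0,1]$.

For $l=1,2$, put $g_l(0)=t-\alpha_l$ and $g_l(s)=G(s,t)$ for $s>0$. These functions are nondecreasing, since $\alpha_l\ge t/2$. Use (2.5) on the initial interval where $a=0$, and Claim 2 on each later step. We obtain
$$M(z,1-z)\ge t(1-z)+\int_0^zg_2(a)\,di,\qquad0\le z\le1.$$

Since $w_1$ has mass $\lessapprox1$, some point is joined in $E$ to curves of total mass $\gtrapprox\delta^\kappa$. Their $y$-coordinates occupy $\lessapprox\delta^{-e(j)}$ intervals of length $\delta^j$. The incidences belonging to one such interval lie in $\lessapprox1$ cells of type $(1-j,j,1)$. Hence
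$$\kappa+e(j)\ge M(1-j,j)\ge tj+\int_0^{1-j}g_2(a)\,di .$$
The right side is convex in $j$, so the inequality persists when $e$ is replaced by its convex minorant. This proves the first inequality below, and the second follows by symmetry. For every $z\in[0,1]$,
$$\kappa+\varepsilon\ge\int_0^zg_2(a)+\int_z^1(t-b),\qquad\kappa+\varepsilon\ge\int_0^z(t-a)+\int_z^1g_1(b).$$

Average these over $z$, with total weights $\theta_1+\theta_2=1$. For any nonincreasing $W_1:[0,1]\to[0,\theta_1]$ and nondecreasing $W_2:[0,1]\to[0,\theta_2]$, we get
$$\kappa+\varepsilon\ge\int_0^1\Big[W_1g_2(a)+(\theta_1-W_1)(t-b)+W_2g_1(b)+(\theta_2-W_2)(t-a)\Big]di.\tag{2.6}$$

**Choosing the weights.** In case (a), $g_1=g_2=G(\cdot,t)$. Put $c=\min\{t,1\}$. Call a slope $s$ *high* if $G(s,t)=c$, and *low* otherwise. Take $\theta_1=\theta_2=1/2$ and the following weights.

| $a$ | $b$ | $(W_1,W_2)$ | integrand in (2.6) |
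|---|---|---|---|
| low | high | $(1/2,1/4)$ | $t/2+c/4$ |
| low | low | $(1/3,1/3)$ | $2t/3$ |
| high | high | $(1/2,1/2)$ | $c$ |
| high | low | $(1/4,1/2)$ | $t/2+c/4$ |

The rows occur in this order as $i$ increases, and at most one of the middle two occurs. So the weights are monotone. Each integrand is at least $2t/3$, because $t\le3/2$.

In case (b), take $\theta_l=\alpha_l/(\alpha_1+\alpha_2)\in[1/3,2/3]$. Split $[0,1]$ into three consecutive, possibly empty, intervals, with $a=0$ on the first, $a,b>0$ on the second, and $b=0$ on the third. On these intervals let $(W_1,W_2)$ equal
$$(\theta_1,0),\qquad(2\theta_1-\tfrac23,\ 2\theta_2-\tfrac23),\qquad(0,\theta_2).$$
The integrand is then $1-\theta_1\alpha_2$, $2/3$, and $1-\theta_2\alpha_1$, respectively. Each is at least $1-(\alpha_1+\alpha_2)/4$. Letting $\varepsilon\to0$ finishes the proof. $\square$

### 2.2. An energy dispersion estimate

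Fix a regular web on a small ball. Define
$$\Phi_r=\frac{P(x+ru,y+rv)-P(x,y)}r,\qquad\Phi_0=uP_x+vP_y,\qquad\Phi^*=uP_y-vP_x .$$

**Lemma 2.4.** If the ball is small enough, then $\Phi^*$, and $\Phi_r$ for $r$ at most a constant times its diameter, are nondegenerate where $|u|,|v|\approx1$.

*Proof.* Multiplying $\Phi$ by a function multiplies $\mathcal J(\Phi)$, on the zero set, by the cube of that function. With $q=P_x/P_y$, we have on the respective zero sets
$$\mathcal J(v+qu)=-uq^2\,\partial_x\partial_y\log|q|,\qquad\mathcal J(u-qv)=-vq^2\,\partial_x\partial_y\log|q| .$$
This handles $\Phi_0$ and $\Phi^*$. Finally, $\Phi_r$ depends smoothly on $r$. $\square$

**Proposition 2.5.** Let $\alpha\le3/4$, and let $\mu_1,\mu_2$ be $\alpha$-Frostman. Then, within the ball,
$$(\mu_1\times\mu_2)^2\{|P(x,y)-P(x',y')|\le\delta\}\lessapprox\delta^{4\alpha/3}.$$

*Proof.* Quadruples with $|x-x'|\lessapprox\delta$ contribute $\lessapprox\delta^{2\alpha}$. For the others, let $|x-x'|\sim r$ with $r$ dyadic. Then $|y-y'|\approx r$.

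Let $w_l$ be $r^{-\alpha}$ times the image of $\mu_l\times\mu_l$ under $(x,x')\mapsto(x,(x'-x)/r)$, restricted to the relevant range. It is $(\alpha,\alpha)$-spread at scale $\delta/r$. Applying Proposition 2.3(a) to $\Phi_r$ bounds the contribution by $r^{2\alpha}(\delta/r)^{4\alpha/3}\le\delta^{4\alpha/3}$, up to $\lessapprox$. $\square$

## 3. A trilinear smoothing inequality

Let $\chi\ge0$ be a smooth cutoff adapted to a small ball on which the web is regular. For measures $\nu_1,\nu_2$ and a function $\nu_3$, which we also regard as a measure, put
$$\Lambda(\nu_1,\nu_2,\nu_3)=\iint\chi(x,y)\,\nu_3(P(x,y))\,d\nu_1(x)\,d\nu_2(y).$$
Write $m_i(\rho)=\sup_{|J|=\rho}|\nu_i|(J)$.

**Proposition 3.1.** Suppose $\widehat{\nu_3}$ is supported in $|\zeta|\sim R$.

(a) If $\nu_1,\nu_2$ are $\frac12$-Frostman and $m_3(1)\lessapprox1$, then, up to an error $O(R^{-10})$,
$$|\Lambda|\lessapprox R^{-1/4}\prod_i\big(R\,m_i(1/R)\big)^{1/2}.$$

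(b) If each $\nu_i$ is $\gamma_i$-Frostman with $\gamma_i\in[2/3,1]$, and $D=\sum_i(1-\gamma_i)$, then
$$|\Lambda|\lessapprox R^{15D/32-1/4}.$$

Part (a) alone would give $R^{D/2-1/4}$ in (b).

We need the classical $L^2$ bound for Radon transforms.

**Lemma 3.2.** Let $\Phi$ be nondegenerate on the support of $A$, let $\psi$ be supported in $|\tau|\approx1$, and suppose each derivative of $A$ and $\psi$ is $\lessapprox1$. Then for $\lambda\ge1$,
$$\Big|\iint F(X)H(Y)A(X,Y)\,\widehat\psi(\lambda\Phi)\,dX\,dY\Big|\lessapprox\lambda^{-3/2}\|F\|_2\|H\|_2 .$$

*Proof.* Where $|\Phi|\gtrapprox1$, the kernel is $\lessapprox\lambda^{-2}$. Elsewhere write
$$\widehat\psi(\lambda\Phi)=\iint e^{-2\pi i\lambda\sigma\tau\Phi}\psi(\sigma\tau)\,\sigma b(\sigma)\,d\tau\,d\sigma,$$
where $b$ is a bump on $[1,2]$ with integral one. In the variables $(\sigma,X)$ and $(\tau,Y)$, the phase has mixed Hessian determinant $(\sigma\tau)^2\mathcal J(\Phi)$.

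Hörmander's theorem [Hö] says that an oscillatory integral operator on $L^2(\mathbb R^3)$ with non-vanishing mixed Hessian has norm $O(\lambda^{-3/2})$. Its $TT^*$ proof gives a constant polynomial in the data. $\square$

### 3.1. Wave packets

Put $\Delta=R^{-1/2}$. Fix a real $\eta\in C_c^\infty(-\frac13,\frac13)$ with $\sum_n\eta(t-n/2)^2=1$. For $\omega=(x,\xi)\in\frac\Delta2\mathbb Z\times\Delta\mathbb Z$, let
$$e_\omega(t)=\Delta^{-1/2}\eta\big((t-x)/\Delta\big)e^{2\pi iR\xi t}.$$
These functions form a Parseval frame.

Expand $\nu_i=\sum a_\omega e_\omega$ with $a_\omega=\langle\nu_i,e_\omega\rangle$. Let $I_x$ be the interval of length $\Delta$ centered at $x$. For an interval $W$ with $|W|\ge\Delta$, majorizing $1_W$ by Fejér weights gives
$$\sum_{\xi\in W}|a_{x,\xi}|^2\lesssim R|W|\iint_{I_x^2}\frac{d|\nu_i|(t)\,d|\nu_i|(t')}{(1+R|W||t-t'|)^2}\lesssim|\nu_i|(I_x)\,R|W|\,m_i\Big(\frac1{R|W|}\Big).\tag{3.1}$$

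We call errors of size $O(R^{-100})$ negligible, and omit them. Integration by parts shows that $\Lambda(e_{\omega_1},e_{\omega_2},e_{\omega_3})$ is negligible, with summable tails, unless the triple is *resonant*:
$$|x_3-P|+|\xi_1+\xi_3P_x|+|\xi_2+\xi_3P_y|\lessapprox\Delta .$$
Here $P$ and its derivatives are evaluated at $(x_1,x_2)$. Only $|\xi_3|\sim1$ matters, so we may keep only the packets with $|\xi|\approx1$.

A resonant triple satisfies $|\Phi^*(\omega_1,\omega_2)|\lessapprox\Delta$. After a change of variables, both $\Lambda$ and resonance are symmetric in the three indices. So any pair of indices can play the role of $1,2$.

**Lemma 3.3.** Let $f_i=\sum_{\omega\in\mathcal W_i}a_\omega e_\omega$ be subsums of these packets, and let $w_i$ give mass $|a_\omega|^2$ to each $\omega\in\mathcal W_i$. Put
$$V_i(\rho)=\sum_Qw_i(Q)^2,\qquad V=(V_1V_2)^{1/2},$$
where $Q$ runs over dyadic $\rho$-squares. For $\Delta\le r\le1$, let $\mathcal T_r$ be the set of triples of dyadic $r$-squares containing a resonant triple from $\mathcal W_1\times\mathcal W_2\times\mathcal W_3$. Then
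$$|\Lambda(f_1,f_2,f_3)|^2\lessapprox\Big(\sum_{\mathcal T_r}w_3(Q_3)\Big)\Big(\max_{\Delta\le\rho\le r}\frac{V(\rho)}{(R\rho)^{1/2}}+\max_{\Delta\le\rho\le1}\frac{V(\rho)}{R\rho^{3/2}}\Big).\tag{3.2}$$

*Proof.* Let $f_{Q_i}$ be the part of $f_i$ with $\omega\in Q_i$, so that $\|f_{Q_i}\|_2^2\le w_i(Q_i)$. Define $T$ by $\Lambda(f,g,h)=\int T(f,g)h$. Let $\Pi$ be a smooth even Fourier cutoff to $|\zeta|\approx R$ that fixes the packets of $\mathcal W_3$ up to negligible errors.

A pair $(Q_1,Q_2)$ lies in $\lessapprox1$ triples of $\mathcal T_r$. By Cauchy–Schwarz, it suffices to bound
$$S=\sum_{Q_1,Q_2}\|\Pi T(f_{Q_1},f_{Q_2})\|_2^2$$
by the second factor of (3.2). Expand $S$ as a sum over quadruples $\omega_1,\omega_1',\omega_2,\omega_2'$, with $\omega_i$ and $\omega_i'$ in the same $r$-square.

The function $T(e_{\omega_1},e_{\omega_2})$ is $\lessapprox1$ and is supported within $\lessapprox\Delta$ of $P(x_1,x_2)$. Its Fourier transform at $R\zeta$ is negligible unless $|(\xi_1,\xi_2)-\zeta\nabla P(x_1,x_2)|\lessapprox\Delta$. So each inner product in the expansion is $\lessapprox\Delta$. It is negligible unless the two pairs have the same values of $P$ and $\zeta$, up to $\lessapprox\Delta$.

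Sort the remaining quadruples by $|x_1-x_1'|\sim\rho$. Either all the distances $|\omega_i-\omega_i'|$ are $\lessapprox\Delta$, or
$$|x_2-x_2'|\approx\rho,\qquad|\omega_1-\omega_1'|\lessapprox\rho,\qquad|\omega_2-\omega_2'|\lessapprox\rho .$$

*Separated quadruples.* Fix $\rho\lesssim r$. Let $F=\sum a_{\omega_1}\overline{a_{\omega_1'}}\,e_{\omega_1}\otimes\overline{e_{\omega_1'}}$, summed over the pairs in a common $r$-square that satisfy the conditions on the first index. Define $H$ likewise for the second index. The frame property gives $\|F\|_2^2\lessapprox V_1(\rho)$ and $\|H\|_2^2\lessapprox V_2(\rho)$. The contribution to $S$ is
$$\int F(x,x')H(y,y')\,\chi(x,y)\chi(x',y')\,R\,\widehat\psi\big(R(P(x',y')-P(x,y))\big),$$
where $\psi(\cdot/R)$ is the symbol of $\Pi^2$. Substitute $x'=x+\rho u$ and $y'=y+\rho v$, and apply Lemma 3.2 to $\Phi_\rho$ with $\lambda=R\rho$. The result is
$$\lessapprox\rho^2R\,(R\rho)^{-3/2}\rho^{-1}V(\rho)=(R\rho)^{-1/2}V(\rho).$$

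*Close quadruples.* By the inequality of arithmetic and geometric means, these contribute
$$\lessapprox\Delta\,(w_1\times w_2)\{|\Phi^*|\lessapprox\Delta\}.$$
Majorize the indicator by a band-limited function of $\Phi^*$, times a smooth cutoff. Split that function into dyadic pieces $\approx\Delta\lambda\,\widehat{\psi_\lambda}(\lambda\Phi^*)$ with $1\le\lambda\le1/\Delta$, and a lowest piece of size $\lessapprox\Delta$. The lowest piece contributes $\lessapprox\Delta^2V(1)$.

The $\lambda$-piece has frequencies $\lessapprox\lambda$ in $X$ and $Y$, up to negligible errors. So we may replace $w_i$ by its frequency truncation, whose $L^2$ norm is $\lessapprox\lambda V_i(1/\lambda)^{1/2}$. By Lemma 3.2 the piece contributes $\lessapprox\Delta^2\lambda^{3/2}V(1/\lambda)$. This is the last term of (3.2), with $\rho=1/\lambda$. $\square$

### 3.2. Proof of Proposition 3.1

(a) Divide $w_i$ by $Rm_i(1/R)$. By (3.1), the normalized measures have mass $\lessapprox1$, and $V(\rho)\lessapprox\rho^{1/2}$. With $r=1$, the right side of (3.2) is $\lessapprox R^{-1/2}$.

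(b) Divide $w_i$ by $R^{1-\gamma_i}$. By (3.1), $w_i$ is now $(\gamma_i,1-\gamma_i)$-spread at scale $\Delta$. We must bound the normalized right side of (3.2) by $R^{-1/2-D/16}$.

Let $s$ run over a grid in $[3/8,1/2]$ whose mesh tends to zero slowly. Discard negligible coefficients, and sort the packets by the dyadic sizes of the $w_i$-masses of the $R^{-s}$-squares containing them. There are $\lessapprox1$ classes, so it suffices to treat one class $\mathcal W_i$ for each $i$. Then every $R^{-s}$-square meeting $\mathcal W_i$ has original mass $\approx R^{-n_i(s)}$. Let $n(s)$ be the mean of the two smallest of $n_1(s),n_2(s),n_3(s)$.

*The first factor.* Take $r=R^{-s}$, and give the third role to an index $k$ with $n_k(s)$ largest. For each pair $i\ne j$, Proposition 2.3(b), applied to the corresponding $\Phi^*$ at scale $r$, gives
$$\#\mathcal T_r\lessapprox R^{\,n_i(s)+n_j(s)-s(1-(\gamma_i+\gamma_j)/4)}.$$
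Take the geometric mean over the three pairs, and put $\kappa=\frac12+\frac D6$. Since $n_k\ge n$,
$$\sum_{\mathcal T_r}w_k(Q_k)\lessapprox R^{\frac23(2n+n_k)-\kappa s-n_k}\le R^{\,n(s)-\kappa s}.$$
Also, each $Q_k$ lies in $\lessapprox1/r$ triples. So the first factor is
$$\lessapprox\min\{R^{\,n(s)-\kappa s},R^s\}.\tag{3.3}$$

*The second factor.* For any pair of indices and $\tau\in[3/8,1/2]$, we have $V(R^{-\tau})\lessapprox R^{-n(\tau)}$. For $\tau\le3/8$ there are two bounds: $V(R^{-\tau})\lessapprox R^{-\tau}$ because the measures are spread, and $V(R^{-\tau})\lessapprox R^{2(3/8-\tau)-n(3/8)}$ by Cauchy–Schwarz. Their geometric mean gives
$$R^{-1+3\tau/2}V(R^{-\tau})\lessapprox R^{-5/8-n(3/8)/2}.$$
Moreover $R\rho^{3/2}\ge(R\rho)^{1/2}$ for $\rho\ge\Delta$. So for every pair and every $s$, the second factor is $\lessapprox R^{-1/2-\min\{g,g'\}}$, where
$$g=\min_{3/8\le\tau\le1/2}\big(n(\tau)-\tau/2\big),\qquad g'=\tfrac18+\tfrac12n(3/8).$$

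If $g\le g'$, choose $s$ attaining the minimum $g$. By (3.3), the product of the two factors is
$$\lessapprox R^{-1/2-(\kappa-1/2)s}\le R^{-1/2-D/16}.$$
If $g>g'$, choose $s=3/8$ and use the geometric mean of the two bounds in (3.3). The product is
$$\lessapprox R^{-5/8+3(1-\kappa)/16}=R^{-1/2-(1+D)/32}\le R^{-1/2-D/16},$$
because $D\le1$. Undoing the normalization gives $|\Lambda|^2\lessapprox R^{D-1/2-D/16}$. $\square$

## 4. Curved webs and discretized projections

We prove Theorem 1.5 in a slightly stronger form.

**Theorem 1.5\*.** Let $Y$ be a subset of a fixed compact set, at each point of which the web is regular. If each $\phi_i(Y)$ lies in a Katz–Tao $(\delta,\gamma)$-set $C_i$, then $\mathcal E_\delta(Y)\lessapprox\delta^{-\Theta}$.

*Proof.* Localize to a small ball, and put $N=\mathcal E_\delta(Y)$. The measures $\mu_i=\delta^{\gamma-1}1_{C_i}$ are $\gamma$-Frostman.

The $\delta$-squares meeting $Y$ have $\mu_1\times\mu_2$-measure $\gtrapprox N\delta^{2\gamma}$, and $P$ maps them into $\lessapprox\delta^{-\gamma}$ intervals of length $\delta$. If $\gamma\le3/4$, Cauchy–Schwarz and Proposition 2.5 give $(N\delta^{2\gamma})^2\lessapprox\delta^{-\gamma}\delta^{4\gamma/3}$. That is, $N\lessapprox\delta^{-11\gamma/6}$.

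If $\gamma\ge2/3$, let $\nu_i$ be $\mu_i$ convolved with a nonnegative band-limited bump at scale $\delta$. Then $\Lambda(\nu_1,\nu_2,\nu_3)\gtrapprox N\delta^{2+3(\gamma-1)}$. Split $\nu_3$ into Littlewood–Paley pieces with $R\lesssim1/\delta$. Each is $\gamma$-Frostman, and the lowest contributes $\lessapprox1$. Proposition 3.1(b) gives
$$N\delta^{3\gamma-1}\lessapprox1+\delta^{1/4-45(1-\gamma)/32},$$
which is the second bound. $\square$

*Proof of Theorem 1.6.* Let $X$ be a $\delta$-separated $(\delta,\alpha,\delta^{-o(1)})$-set in a small ball. Uniformize it for the partitions into $\delta^t$-squares and into preimages under $\phi_i$ of $\delta^t$-intervals. Write
$$\mathcal E_{\delta^t}(X)\approx\delta^{-x(t)},\qquad\mathcal E_{\delta^t}(\phi_i(X))\approx\delta^{-a_i(t)},\qquad S=a_1+a_2+a_3 .$$
Then $x(t)\ge\alpha t$. Let $\lambda_i$ be the image under $\phi_i$ of normalized counting measure on $X$, mollified at scale $\delta$. It gives mass $\lessapprox\delta^{a_i(t)}$ to every $\delta^t$-interval, with essential equality near $\phi_i(X)$.

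(1) Covering strips by balls shows that $\lambda_i$ is $(\alpha-1)$-Frostman, hence $\frac12$-Frostman. Mollify each $\lambda_i$ at scale $\delta^t$ as in the previous proof. The resulting form satisfies
$$\Lambda\gtrapprox\delta^{2t-x(t)}\delta^{S(t)-3t}\ge\delta^{S(t)-(\alpha+1)t}.$$
Proposition 3.1(a) gives
$$\Lambda\lessapprox1+\max_{t'\le t}\delta^{(S(t')-5t'/2)/2}.$$
Put $m=\min_t\,(S(t)-(\alpha+1)t)\le0$. Since $\alpha+1\ge5/2$, the two bounds imply $m\ge m/2$. Thus $m=0$, and $S(1)\ge\alpha+1$.

(2) Put $c=\max_ia_i(1)-\alpha/2$. For $\{i,j,l\}=\{1,2,3\}$, transversality gives
$$
\begin{gathered}
x(t)\le a_i(t)+a_j(t),\qquad x(t)\le a_i(t)+a_l(t),\\
x(1)-x(t)\le a_j(1)-a_j(t)+a_l(1)-a_l(t).
\end{gathered}
$$
Adding these, $a_i(t)\ge\alpha t/2-c$. So $\delta^c\lambda_i$ is $\frac\alpha2$-Frostman. The $\delta$-neighborhood of $X$ has $\lambda_1\times\lambda_2$-measure $\gtrapprox\delta^{2c}$. Cauchy–Schwarz and Proposition 2.5 give
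$$\delta^{4c}\lessapprox\delta^{-\alpha/2-c}\,\delta^{2\alpha/3-4c},$$
so $c\ge\alpha/54$.

For optimality, let $1<\alpha<2$ and $d=(2-\alpha)/3$. For each $i$, keep every dyadic $\delta$-interval independently with probability $\delta^d$. Let $X$ consist of the points of $\delta\mathbb Z^2$, in a fixed small ball, whose three images are kept. Then
$$\mathbb E\,\#X\sim\delta^{-\alpha},\qquad\mathbb E\,\mathcal E_\delta(\phi_i(X))\lesssim\delta^{-(\alpha+1)/3}.$$
Two points at distance much larger than $\delta$ share at most one interval. Hence
$$\mathbb E\sum_{p\ne p'\in X}|p-p'|^{-\alpha}\lesssim\delta^{6d-4}+\delta^{5d-2-\alpha}+\delta^{3d-2-\alpha}\lesssim\delta^{-2\alpha}.$$
By the Paley–Zygmund and Markov inequalities, some outcome satisfies all these estimates up to constants. Discarding the points of large potential leaves a $(\delta,\alpha,O(1))$-set. $\square$

## 5. Exceptional vantage points for pinned distances

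Put $\phi_p(q)=|q-p|^2$. The sets $\phi_p(A)$ and $\Delta_p(A)$ have the same dimension.

### 5.1. The curvature of pinned distances

**Lemma 5.1.** There is an absolute constant $N$ with the following property. If no three of $q,p_1,\dots,p_N$ are collinear, then some three of the functions $\phi_{p_i}$ have non-zero Blaschke curvature at $q$.

*Proof.* Put $q$ at the origin and write $p_i=\kappa_i^{-1}e_i$, where $e_i=(\cos\theta_i,\sin\theta_i)$. We may replace $\phi_{p_i}(z)$ by
$$\psi_i=\ell_i-\kappa_i|z|^2/2,\qquad\ell_i=e_i\cdot z.$$

Consider three pins, and let $(i,j,k)$ run over cyclic permutations. Put $s_i=\sin(\theta_k-\theta_j)$ and $S=\sum s_i\kappa_i$. Then $\sum s_i\ell_i=0$, and $S\ne0$ because the pins are not collinear.

Let $\partial_i$ be differentiation along $e_i^\perp$. The equation $\sum d_i\ell_i^2=S|z|^2$ has a unique solution. Applying $\partial_j\partial_k$ gives $d_i=-S\cos(\theta_k-\theta_j)/(s_js_k)$. With this choice,
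$$\sum_i\big(s_i\psi_i+\tfrac12d_i\psi_i^2\big)=-\tfrac12|z|^2\sum_id_i\kappa_i\ell_i+O(|z|^4).$$

The cubics $\ell_i^3$ span the kernel of $\partial_1\partial_2\partial_3$ in the space of cubic forms. After adding multiples of $\psi_i^3$ and reparametrizing, the web therefore becomes $P=-x-y+cx^2y+O(|z|^4)$. Here $c=0$ exactly when $\partial_1\partial_2\partial_3$ kills the cubic above. For this $P$, the value of $\partial_x\partial_y\log|P_x/P_y|$ at the origin is $-2c$.

Since $\partial_1\partial_2\partial_3(|z|^2\ell_i)=2\sin(2\theta_i-\theta_j-\theta_k)$, the curvature vanishes exactly when
$$\sum_i\kappa_i\sin(2\theta_k-2\theta_j)\sin(2\theta_i-\theta_j-\theta_k)=0.\tag{5.1}$$

Suppose (5.1) holds for all triples among the $N$ pins. The angles are distinct modulo $\pi$, so we can fix two pins with $\sin(2\theta_1-2\theta_2)\ne0$. Solving (5.1) for the third pin gives $\kappa_i=F(\theta_i)$ for all but at most four indices $i$. Here $F$ is a ratio of trigonometric polynomials of bounded degree, and $F(\theta+\pi)=-F(\theta)$.

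Substitute $\kappa=F(\theta)$ in (5.1) and clear denominators. We get a trigonometric polynomial in three variables, of bounded degree, that vanishes on a product of three sets of size about $N/3$. If $N$ is large, it vanishes identically.

Taking the angles $\theta-h,\theta,\theta+h$ now gives $F(\theta+h)=F(\theta-h)$. So $F$ is constant, and hence zero. This contradicts $\kappa_i>0$. $\square$

The curvature is a rational function of $q$ and the pins, whose denominator is a product of powers of the wedges $(p_i-q)\wedge(p_j-q)$. Recall Łojasiewicz's inequality: if $f,g$ are polynomials and $g$ vanishes at every zero of $f$ in a compact ball, then $|g|^C\le C|f|$ on that ball for some $C$. Apply it with $f$ the sum of the squared numerators and $g$ the product of the signed triangle areas. We conclude:

$(\ast)$ If $q,p_1,\dots,p_N$ lie in a fixed ball and all their triangles have area $\gtrapprox1$, then some three of the $\phi_{p_i}$ form a web that is regular at $q$.

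### 5.2. Proof of Theorem 1.3

We use the following covering fact, which goes back to Katz and Tao.

**Lemma 5.2.** Let $C\subset\mathbb R$ be compact with $\dim C<\gamma$, and let $n_0\ge1$. Then a neighborhood of $C$ is contained in a finite union $\bigcup_{n\ge n_0}C_n$, where $C_n$ is a Katz–Tao $(2^{-n},\gamma)$-set.

*Proof.* Cover a neighborhood of $C$ by finitely many disjoint dyadic intervals with $\sum|I|^\gamma<2^{-n_0\gamma}$. Whenever those inside a dyadic interval $J$ have $\sum|I|^\gamma>|J|^\gamma$, replace them by $J$. This lowers the sum and the number of intervals, so the process stops. Sort the resulting intervals by length. $\square$

Fix $\gamma<\Gamma(\alpha)$. Increasing $\gamma$ if necessary, we may apply Theorem 1.5\* with some $\Theta<\alpha$. Choose $\alpha'\in(\Theta,\alpha)$ and a probability measure $\sigma$ on a compact set $A'\subset A$ with $\sigma(B(q,r))\lesssim r^{\alpha'}$.

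Let $K$ be the set of pins $p$ for which $\phi_p(A')$ has covers $(C_{p,n})_{n\ge n_0}$ as in Lemma 5.2 for every $n_0$. It contains every $p$ with $\dim\Delta_p(A)<\gamma$. There are only countably many such covers, and each works for an open set of pins. So $K$ is Borel, and the covers can be chosen measurably in $p$.

Suppose $\mu(K)>0$, and restrict $\mu$ to a bounded part of $K$ of positive measure. Then for arbitrarily large $n$, with suitable covers,
$$\int\sigma\big(\phi_p^{-1}(C_{p,n})\big)\,d\mu(p)\gtrsim n^{-2}.$$
Put $\delta=2^{-n}$. By Hölder's inequality, the tuples $(q,p_1,\dots,p_N)$ with $\phi_{p_i}(q)\in C_{p_i,n}$ for all $i$ have $\sigma\times\mu^N$-measure $\gtrsim n^{-2N}$.

Since $\mu$ is curved, it gives mass $O(r^{\beta/3})$ to every strip of width $r$. So, uniformly in $q$, the pairs $(p,p')$ spanning area less than $r$ with $q$ have measure $O(r^{\beta/6})$. After discarding at most half of the measure of our tuples, we may therefore assume that all their triangles have area at least $n^{-C}$.

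By $(\ast)$ and Fubini's theorem, there are three pins and a set $Y$ with $\sigma(Y)\gtrapprox1$ such that their web is regular on $Y$ and each $\phi_{p_i}(Y)$ lies in $C_{p_i,n}$. Then $\mathcal E_\delta(Y)\gtrapprox\delta^{-\alpha'}$, contradicting Theorem 1.5\*. Hence $\mu(K)=0$. Letting $\gamma\nearrow\Gamma(\alpha)$ completes the proof. $\square$

### 5.3. Proof of Theorem 1.4

The example is a variant of Falconer's lattice construction, using lattice points near the paraboloid.

Put $\gamma_0=(\alpha+1)/3$ and fix $0<\eta<\min\{\gamma-\gamma_0,1\}$. Let $\delta_k$ decrease rapidly, and put $s_k=\delta_k^{\gamma_0}$. For each $k$, choose $k^3$ independent, uniformly random translates of $s_k\mathbb Z^3$. Let $Z_k$ be the set of $z\in\mathbb R^2$ with $|z|\le k$ such that some $(z,z_3)$ in one of these translates has $|z_3-|z|^2|\le2\delta_k$.

For $x\in\mathbb R^2$, consider the convex body
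$$B_{x,k}=(x,|x|^2)+\{(h,h_3):|h|\le\delta_k^{\alpha/2}/k,\ |h_3-2x\cdot h|\le\delta_k/k\}.$$
Its volume is $2\pi s_k^3/k^3$. Since $\alpha\ge1$, for large $k$ a point of one of the translates lying in $B_{x,k}$ gives some $z\in Z_k$ with $|z-x|\le\delta_k^{\alpha/2}$.

Suppose two points of $B_{x,k}$ differ by a non-zero element of $s_k\mathbb Z^3$. Then some $j\in\mathbb Z^2\setminus\{0\}$ satisfies
$$|j|\le\frac{2\delta_k^{\alpha/2}}{ks_k},\qquad\operatorname{dist}(2x\cdot j,\mathbb Z)\le\frac{2\delta_k}{ks_k}.$$
In each unit square, the set of such $x$ has measure $O(k^{-3})$. So for almost every $x$ this fails for all large $k$, and each translate then meets $B_{x,k}$ with probability $2\pi/k^3$.

By the second Borel–Cantelli lemma and Fubini's theorem, we can choose the translates so that almost every $x$ lies within $\delta_k^{\alpha/2}$ of $Z_k$ for infinitely many $k$.

The mass transference principle [BV] says that if $r_l\to0$ and $\limsup B(z_l,r_l^{\alpha/2})$ has full measure in $\mathbb R^2$, then $\limsup B(z_l,r_l)$ has dimension at least $\alpha$ in every ball. So the points of the unit ball that lie within $\delta_k$ of $Z_k$ infinitely often contain a Borel set $A$ of dimension $\alpha$.

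Put $q_k=\lfloor\delta_k^{-\eta}\rfloor$. Let $K_0$ be the set of $t\in[0,1]$ that lie within $\delta_k$ of $q_k^{-1}\mathbb Z$ for every $k$. It has positive dimension. The square of a Frostman measure on $K_0$ gives polynomially small mass to thin strips, so $K_0\times K_0$ is curved.

Let $p\in K_0\times K_0$, and choose $p'\in q_k^{-1}\mathbb Z^2$ with $|p-p'|\lesssim\delta_k$. If $x$ is in the unit ball and within $\delta_k$ of $z\in Z_k$, then
$$\phi_p(x)=z_3-2p'\cdot z+|p|^2+O(\delta_k).$$
The number $z_3-2p'\cdot z$ lies in one of $k^3$ translates of $(s_k/q_k)\mathbb Z$. These values of $\phi_p$ are therefore covered by $O(k^3\delta_k^{-\gamma_0-\eta})$ intervals of length $\delta_k$. Hence $\dim\Delta_p(A)\le\gamma_0+\eta<\gamma$. $\square$

## 6. Dimension expansion for analytic functions

### 6.1. Proof of Theorem 1.7

Since $P$ is not a special form, none of $P_x$, $P_y$ and $\partial_x\partial_y\log|P_x/P_y|$ vanishes identically [RZ, Section 3]. Choose $\gamma_i$-Frostman measures $\mu_1,\mu_2$ on compact subsets of $A,B$, with exponents as close to $\dim A,\dim B$ as we need.

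The zero set of a non-zero analytic function is null for $\mu_1\times\mu_2$, by Fubini's theorem. So $(x,y,P)$ is a curved web near some point of the support. Let $\chi$ be a cutoff around that point, and let $\lambda=P_*(\chi\,\mu_1\times\mu_2)$. This is a non-zero measure with compact support in $P(A\times B)$.

Take first $\gamma_1=\gamma_2\le3/4$. By Proposition 2.5, $\lambda$ has finite $s$-energy for every $s<4\gamma_1/3$. This gives the bound $\min\{4\alpha/3,1\}$.

Next suppose $\gamma_1,\gamma_2\ge2/3$ and $\gamma_1+\gamma_2>22/15$. Let $\lambda_R$ be the Littlewood–Paley piece of $\lambda$ at frequency $R$. Bounded functions are 1-Frostman. By duality and Proposition 3.1(b), with $D=2-\gamma_1-\gamma_2<8/15$,
$$\|\lambda_R\|_1\le R^{15D/32-1/4+o(1)}.$$
This is summable over dyadic $R$. So $\lambda$ is absolutely continuous, and $P(A\times B)$ has positive measure.

Finally, let $\gamma_1=\gamma_2\ge2/3$, and suppose
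$$2/3\le\gamma_3<\min\{1,(30\gamma_1-5)/17\}.$$
Let $C$ be a Katz–Tao $(\delta,\gamma_3)$-set. Apply Proposition 3.1(b) to the Littlewood–Paley pieces of $\delta^{\gamma_3-1}1_C$, mollified at scale $\delta$. This gives
$$\lambda(C)\lessapprox\delta^{1-\gamma_3}\Big(1+\delta^{\frac14-\frac{15}{32}(3-2\gamma_1-\gamma_3)}\Big)=\delta^{1-\gamma_3}+\delta^{(30\gamma_1-5-17\gamma_3)/32}.$$
Both exponents are positive. By Lemma 5.2, the support of $\lambda$ has dimension at least $\gamma_3$. Since $(30\alpha-5)/17$ exceeds $4\alpha/3$ only for $\alpha>15/22>2/3$, this completes the proof. $\square$

### 6.2. Proof of Theorem 1.8

The polynomial and the congruence argument are Pohoata's [Po]. The additional point is to make the finite sets evenly spaced, so that they can be nested.

By [HMR], in the form stated in [Po, Proposition 3.1], there are a constant $D_0$, totally real fields $K$ of degrees $d\to\infty$ with $\operatorname{disc}(K)\le D_0^d$, and infinitely many odd primes that split completely in all of them. Fix a squarefree product $Q\ge2D_0$ of such primes with
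$$\rho=\prod_{p\mid Q}\frac{p+1}{2p}\le\frac1{78D_0^2}.$$
Let $\sigma_1,\dots,\sigma_d$ be the real embeddings of $K$, and put $T=(Q/D_0)^d$.

Embed $\mathcal O_K$ in $\mathbb R^d$ by $(T\sigma_1,\sigma_2,\dots,\sigma_d)$. The dual lattice comes from the inverse different, whose non-zero elements have norm at least $D_0^{-d}$ in absolute value. By the inequality of arithmetic and geometric means, non-zero dual vectors have length at least $\sqrt d/Q$.

Banaszczyk's theorem [Ba] bounds the product of the covering radius and the shortest dual length by $d/2$. So the covering radius is at most $\sqrt d\,Q/2$.

Put $n=\lfloor T/(2\sqrt d)\rfloor$, and approximate the vectors $(TQ(m-\frac12)/n,0,\dots,0)$ for $1\le m\le n$. For large $d$ we obtain $x_m\in\mathcal O_K$ with
$$\Big|\frac{\sigma_1(x_m)}Q-\frac{m-1/2}n\Big|\le\frac1{4n},\qquad\sum_i\sigma_i(x_m)^2\le dQ^2 .$$
Let $S=\{\sigma_1(x_m)/Q:1\le m\le n\}$. Each element of $P(S\times S)$ equals $\sigma_1(z)/Q^2$, where
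$$z=Q(x_m+x_{m'})+(x_m-x_{m'})^2,\qquad\sum_i|\sigma_i(z)|\le6dQ^2 .$$

The element $z$ is a square modulo $Q$. By complete splitting, it lies in one of $(\rho Q)^d$ residue classes. Within one class, the vectors $(\sigma_i(z))_i$ are $Q$-separated in $\ell^\infty$, because non-zero algebraic integers have norm at least one in absolute value.

The cubes of side $Q$ around these vectors lie in the $\ell^1$-ball of radius $7dQ^2$, which has volume at most $(39Q^2)^d$. Therefore
$$\#P(S\times S)\le(39\rho Q^2)^d\le2^{-d}T^2\le n^{2-c}$$
for large $d$, with $c>0$ independent of $d$.

Take such sets $S_k$, with sizes $n_k$ increasing rapidly, and put $\delta_k=n_k^{-1/\alpha}$. Let $A$ be the intersection of the closed $\delta_k$-neighborhoods of the $S_k$. Each interval at level $k-1$ contains about $n_k\delta_{k-1}$ intervals at level $k$, separated by gaps $\gtrsim1/n_k$. The standard mass distribution argument [Fa, Example 4.6] gives $\dim A=\alpha$.

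For every $k$, the set $P(A\times A)$ is covered by $n_k^{2-c}$ intervals of length $O(\delta_k)$. So it has dimension at most $(2-c)\alpha$.

Finally, $P$ is not a special form, since
$$\log|P_x/P_y|=\log\Big|\frac{1+2(x-y)}{1-2(x-y)}\Big|$$
is not an affine function of $x-y$. $\square$

## References

[Ba] W. Banaszczyk. New bounds in some transference theorems in the geometry of numbers. *Math. Ann.* 296, 1993.

[BV] V. Beresnevich and S. Velani. A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures. *Ann. of Math.* 164, 2006.

[Ch] M. Christ. On trilinear oscillatory integral inequalities and related topics. arXiv:2007.12753.

[CPZ] A. Cohen, C. Pohoata and D. Zakharov. Lower bounds for incidences. *Invent. Math.*, 2025.

[DO] C. Demeter and W. O'Regan. New discretised polynomial expander and incidence estimates. arXiv:2601.01264.

[Fa] K. Falconer. *Fractal Geometry: Mathematical Foundations and Applications*. Wiley, 1990.

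[GIOW] L. Guth, A. Iosevich, Y. Ou and H. Wang. On Falconer's distance set problem in the plane. *Invent. Math.* 219, 2020.

[HMR] F. Hajir, C. Maire and R. Ramakrishna. Cutting towers of number fields. *Ann. Math. Québec* 45, 2021.

[Hö] L. Hörmander. Oscillatory integrals and multipliers on $FL^p$. *Ark. Mat.* 11, 1973.

[LPPS] J. Li, M.-Q. Pham, T. Pham and C.-Y. Shen. Explicit dimension expansion for analytic maps and spectral averaging for Jacobi operators with singular site laws. arXiv:2611.41745.

[OAI] OpenAI. The Falconer distance conjecture in all dimensions. Preprint, 2026.

[OPY] T. Orponen, A. Pyörälä and G. Yi. Furstenberg set theorem for transversal families of functions. arXiv:2508.19047.

[OS] T. Orponen and P. Shmerkin. Projections, Furstenberg sets, and the ABC sum-product problem. *J. Amer. Math. Soc.* 39, 2026.

[OWY] W. O'Regan, S. Wu and G. Yi. Two-ends Furstenberg inequality for transversal families and applications to Fourier decay. arXiv:2607.08461.

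[Ph] M.-Q. Pham. On Hausdorff dimensions of $k$-point configuration sets and Elekes–Rónyai type theorems. arXiv:2603.03567.

[Po] C. Pohoata. Split primes and the Elekes–Rónyai problem. arXiv:2606.13619.

[RSZ] O. E. Raz, M. Sharir and F. de Zeeuw. Polynomials vanishing on Cartesian products: the Elekes–Szabó theorem revisited. *Duke Math. J.* 165, 2016.

[RW] K. Ren and H. Wang. Furstenberg sets estimate in the plane. arXiv:2308.08819.

[RZ] O. E. Raz and J. Zahl. On the dimension of exceptional parameters for nonlinear projections, and the discretized Elekes–Rónyai theorem. arXiv:2108.07311.

[Sh] P. Shmerkin. A nonlinear version of Bourgain's projection theorem. *J. Eur. Math. Soc.* 25, 2023.

[SZ] J. Solymosi and J. Zahl. Improved Elekes–Szabó type estimates using proximity. arXiv:2211.13294.

[WW] H. Wang and S. Wu. Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities. arXiv:2411.08871.
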